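\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\NO}[1]{\mathopen{:}\,#1\,\mathclose{:}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
{\large Classification of irreducible modules\\
for the vertex operator algebra $M(1)^+$:\\
a short proof for all ranks}
\end{center}
\begin{center}
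Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{small}
\noindent\textbf{Abstract}:
Let $M(1)^+$ be the even part of the free bosonic vertex operator algebra
of rank $\ell$. We derive the Dong--Nagatomo classification of its
irreducible admissible modules, for all $\ell\geq1$ at once, from the
symmetry of one four-point function. The proof also determines Zhu's
algebra of $M(1)^+$.
\end{small}

\section{Introduction}

This paper concerns the orbifold of the free bosonic vertex operator
algebra $\calh=M(1)$, built on a space $\frakh$ of dimension $\ell\ge1$, by
the involution $\theta$ which lifts $-1$. The fixed point algebra $\calh^+$
has three evident kinds of irreducible modules: the Fock spaces
$M(1,\lambda)$ with $\lambda\ne0$, the eigenspaces $\calh^\pm$ of $\theta$,
and the eigenspaces $\calh(\theta)^\pm$ in the twisted Fock space. Dong and
Nagatomo proved that there are no others, in \cite{DN1} for $\ell=1$ and in
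\cite{DN2} for general $\ell$. Their theorem underlies the representation
theory of the lattice orbifolds $V_L^+$ \cite{AD} and the recent
construction of a tensor category of $\calh^+$-modules \cite{ALY}. Our
purpose is to give it a short proof.

By \cite{Z}, one has to find the simple modules of Zhu's algebra
$A(\calh^+)$; early calculations in this algebra appear in \cite{L}. The
only complete proof known to us is the original one. In rank one it uses
the decomposition of $\calh^+$ under the Virasoro algebra, a spanning
theorem of Poincar\'e--Birkhoff--Witt type, and a calculation in the
$22$-dimensional space of weight $10$. In higher rank it starts from the
rank one result, constructs two systems of matrix units, and establishes a
long list of relations by distinguishing cases among the indices.

We use none of these results. We collect the quadratic elements of
$A(\calh^+)$ into power series $S_{ab}(x)$, where $a,b\in\frakh$. Wick's
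theorem expresses the generating function of the quartic elements through
these series. That function is symmetric in its four arguments, although
the expression for it is not visibly so. The symmetry has two consequences.
First, the nonconstant coefficients of the $S_{ab}(x)$ span an ideal
$\calj$, and $A(\calh^+)/\calj$ is a quotient of the ring $\C[\frakh]^+$ of
even polynomials. Second, the $S_{ab}(x)$ satisfy a linear differential
equation, which gives $\dim\calj\le2\ell^2+1$. The top levels of $\calh^-$,
$\calh(\theta)^+$ and $\calh(\theta)^-$ have dimensions $\ell$, $1$ and
$\ell$, and they exhaust this bound. We obtain
\[
A(\calh^+)\cong\C[\frakh]^+\times\End\frakh\times\C\times\End\frakh ,
\]
from which the classification is read off. This is more than the
classification requires; in \cite{DN2} the algebra structure was only
partly determined. The results we quote without proof are the construction
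of the Fock modules \cite{FLM} and Zhu's general theory \cite{Z,DLM}.

Several ingredients have precedents. The exponential coordinate is Zhu's,
and generating functions of quadratic fields in this coordinate are studied
in \cite{DoLM}. Evaluation on known top levels is a basic tool of
\cite{DN1,DN2}. The proof of Proposition~\ref{prop:ideal} extends an
argument given in \cite[Subsection 4.1]{DN2} for four orthogonal vectors,
and Proposition~\ref{prop:dim} takes the place of
\cite[Subsection 4.3]{DN2}. Riesen \cite{R} uses translations of subsets of
the variables of an $n$-point function to obtain differential equations in
$C_2$-quotients of general orbifolds. For symplectic fermions, Adamovi\'c
and \v{C}eperi\'c \cite{AC} obtained the analogous description of Zhu's
algebra, also by matching a dimension bound with known modules.

Section 2 describes the known modules. Section 3 recalls Zhu's algebra and
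proves the four-point formula. Its two consequences are drawn in Section 4,
and Section 5 contains the classification.

All vector spaces are over $\C$. We write $x_{ij}=x_i-x_j$ and
$\partial_i=\partial/\partial x_i$.

\section{Preliminaries}

Here we fix our terminology and recall the modules which are to be shown to
form a complete list.

\subsection{Modules}

Let $V$ be a vertex operator algebra. An \emph{admissible} $V$-module is a
weak module $M=\bigoplus_{n\ge0}M(n)$ such that
$u_mM(n)\subset M(n+\wt u-m-1)$ for homogeneous $u\in V$; see \cite{DLM}.
The grading is normalized so that the \emph{top level} $M(0)$ is nonzero.
The spaces $M(n)$ may be infinite dimensional. The module is
\emph{ordinary} if $L(0)$ is semisimple with finite dimensional eigenspaces
and its eigenvalues are bounded below in each coset of $\Z$.

\subsection{The vertex operator algebra $\calh^+$}

Let $\frakh$ be a space of dimension $\ell\ge 1$ with a nondegenerate
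symmetric bilinear form. Consider operators $a(r)$, linear in $a\in\frakh$,
with
\[
[a(r),b(s)]=r\form ab\delta_{r+s,0}.
\]
For $\lambda\in\frakh$ the Fock space $M(1,\lambda)$ is the irreducible
representation of these relations, with $r\in\Z$, which is generated by a
vector $\unit$ such that $a(0)\unit=\form a\lambda\unit$ and $a(r)\unit=0$
for $r>0$. The twisted Fock space $\calh(\theta)$ is defined in the same
way with $r\in\frac12+\Z$. Each is a polynomial ring in the $a(r)$ with
$r<0$. We put $\calh=M(1,0)$, and denote the polynomials of even and of odd
degree by $\calh^\pm$ and $\calh(\theta)^\pm$.

By \cite[Chapters 8 and 9]{FLM}, $\calh$ is a vertex operator algebra with
subalgebra $\calh^+$, and $M(1,\lambda)$, $\calh^\pm$, $\calh(\theta)^\pm$
are ordinary $\calh^+$-modules. We need only the vertex operators of
quadratic vectors. Put $a(z)=\sum_ra(r)z^{-r-1}$ and
$\partial^{(n)}=\frac1{n!}(d/dz)^n$. For $m,n\geq1$,
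\begin{equation}\label{eq:Y}
Y(a(-m)b(-n)\unit,z)=\NO{\partial^{(m-1)}a(z)\,\partial^{(n-1)}b(z)}
+2\varepsilon\, mn\,c_{mn}\form ab z^{-m-n}.
\end{equation}
Here the colons move the modes with $r\ge0$ to the right, $\varepsilon=0$
on $M(1,\lambda)$, $\varepsilon=1$ on $\calh(\theta)$, and
\begin{equation}\label{eq:c}
\sum_{m,n\ge0}c_{mn}x^my^n=-\log\frac{(1+x)^{1/2}+(1+y)^{1/2}}2 .
\end{equation}

The next statement is known \cite{DM,DL}; a direct proof takes a few lines.

\begin{proposition}\label{prop:irr}
The $\calh^+$-modules $\calh^\pm$, $\calh(\theta)^\pm$ and $M(1,\lambda)$,
$\lambda\ne0$, are irreducible.
\end{proposition}

\begin{proof}
Let $U$ be a submodule of one of them, and $0\neq w\in U$. By \eqref{eq:Y}
with $n=1$,
\[
\sum_r\binom{-r-1}{m-1}\NO{a(r)b(k-r)}w\in U\qquad(m\ge1,\ k\in\Z).
\]
For fixed $k$ only finitely many of the vectors $\NO{a(r)b(k-r)}w$ are
nonzero, and the binomial coefficients span all polynomials in $r$. By
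interpolation, $U$ is stable under every $a(r)b(s)$.

The whole Fock space is spanned by the products of modes applied to $w$.
If $w$ lies in $\calh^\pm$ or $\calh(\theta)^\pm$, the products of even
length therefore span that summand. If $\lambda\ne0$, some $b(0)$ is the
identity on $M(1,\lambda)$, so every product can be given even length.
\end{proof}

\section{Zhu's algebra}

We first put the defining relations of Zhu's algebra in a form suited to
generating functions. We then apply them to a pair of quadratic vectors.

\subsection{Zhu's algebra in the exponential coordinate}

For $u,v\in V$ put
\[
u*v=\Res_z z^{-1}Y((1+z)^{L(0)}u,z)v,\qquad
u\circ v=\Res_z z^{-2}Y((1+z)^{L(0)}u,z)v .
\]
Let $O(V)$ be the span of the $u\circ v$, and write $[u]$ for the class of
$u$ in $A(V)=V/O(V)$. Set $o(u)=u_{\wt u-1}$ for homogeneous $u$ and extend
linearly.

\begin{theorem}[\cite{Z,DLM}]\label{thm:zhu}
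{\rm(i)} $A(V)$ is an associative algebra with product $[u][v]=[u*v]$ and
identity $[\unit]$.

\noindent{\rm(ii)} $\Res_z z^{-n}Y((1+z)^{L(0)}u,z)v\in O(V)$ for all
$n\ge2$.

\noindent{\rm(iii)} $A(V)$ acts on the top level of an admissible module by
$[u]\mapsto o(u)$. Taking top levels is a bijection from the isomorphism
classes of irreducible admissible $V$-modules to those of simple
$A(V)$-modules.
\end{theorem}

From now on $V=\calh^+$ and $A=A(\calh^+)$. We substitute $z=e^t-1$ and set
\[
Y[u,t]=Y(e^{tL(0)}u,e^t-1),\qquad g(t)=\frac1{e^t-1},\qquad
p(t)=-g'(t)=\frac{e^t}{(e^t-1)^2}.
\]
The decomposition $A((z))=A[[z]]\oplus z^{-1}A[z^{-1}]$ becomes
\[
A((t))=A[[t]]\oplus\calp,\qquad \calp=\bigoplus_{k\ge1}A\,g(t)^k .
\]
Let $\pi$ be the projection onto $A[[t]]$ with kernel $\calp$. Parts (i)
and (ii) of the theorem give
\begin{equation}\label{eq:zhu}
\pi\bigl[\,Y[u,t]v\,\bigr]=[u][v]\qquad(u,v\in\calh^+).
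\end{equation}
Since $g'=-g-g^2$, every nonempty product of the series $g,g',g'',\dots$
is a polynomial in $g$ without constant term. Hence $\pi$ annihilates such
a product multiplied by any element of $A$.

When further variables occur, we expand in their nonnegative powers, with
coefficients which are Laurent series in $t$. For example,
$p(t+x)=\sum_np^{(n)}(t)x^n/n!$. The map $\pi$ and formula \eqref{eq:zhu}
are applied coefficient by coefficient.

\subsection{Two-point and four-point functions}

For $a\in\frakh$ define series of operators on $\calh$ by
\[
a^-(x)=\sum_{m\ge1}e^x(e^x-1)^{m-1}a(-m),\qquad
a^+(t)=\sum_{m\ge1}e^t(e^t-1)^{-m-1}a(m).
\]
As $a(0)=0$ on $\calh$, the series $a[t]=e^ta(z)|_{z=e^t-1}$ equals
$a^-(t)+a^+(t)$. The $a^-(x)$ commute with one another, $a^-(0)=a(-1)$,
$a^+(t)\unit=0$, and
\begin{equation}\label{eq:contr}
[a^+(t),b^-(y)]=\form ab\,e^{t+y}\sum_{m\ge1}
\frac{m(e^y-1)^{m-1}}{(e^t-1)^{m+1}}=\form ab\,p(t-y).
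\end{equation}
Taylor's formula gives
\[
\sum_{m\ge1}e^x(e^x-1)^{m-1}e^{mt}\,\partial^{(m-1)}a(z)\big|_{z=e^t-1}
=a[t+x],
\]
because $(e^t-1)+e^t(e^x-1)=e^{t+x}-1$. So \eqref{eq:Y} takes the following
form on $\calh$:
\begin{equation}\label{eq:Yt}
Y[a^-(x)b^-(y)\unit,t]=\NO{a[t+x]\,b[t+y]}.
\end{equation}
The \emph{two-point function} is
\[
S_{ab}(x)=[a^-(x)b(-1)\unit]\in A[[x]]\qquad(a,b\in\frakh).
\]

\begin{lemma}\label{lem:two}
{\rm(i)} $[a^-(x)b^-(y)\unit]=S_{ab}(x-y)$. In particular
$S_{ab}(x)=S_{ba}(-x)$.

\noindent{\rm(ii)} The coefficients of the $S_{ab}(x)$ generate $A$ as an
algebra with identity.
\end{lemma}

\begin{proof}
(i) Take $u=a^-(x)b^-(0)\unit$ and $v=\unit$ in \eqref{eq:zhu}. By
\eqref{eq:Yt}, $Y[u,t]\unit=a^-(t+x)b^-(t)\unit$. This is a power series in
$t$, so its class is $[u]=S_{ab}(x)$.

(ii) Since $e^x(e^x-1)^{m-1}=x^{m-1}+\cdots$, the coefficients of $a^-(x)$
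have the same span as the $a(-m)$. By (i), the coefficients of the
$S_{ab}(x)$ thus span the classes of all vectors $u=a(-m)b(-n)\unit$. Let
$v\in\calh^+$ be a monomial of degree $k$. The terms of $Y(u,z)v$ which
involve an annihilation operator have degree at most $k$. The others form a
power series in $z$ with constant term $a(-m)b(-n)v$. Hence
$u*v-a(-m)b(-n)v$ has degree at most $k$, and (ii) follows by induction on
the degree.
\end{proof}

For $a_1,\dots,a_4\in\frakh$ the \emph{four-point function} is
\[
F(x_1,x_2,x_3,x_4)=[a_1^-(x_1)a_2^-(x_2)a_3^-(x_3)a_4^-(x_4)\unit].
\]
It is invariant under all permutations of the pairs $(a_i,x_i)$. To compute
it, put
\begin{align}
T_{ab}(x,y)&=\partial_x\Bigl(g(x)\bigl(S_{ab}(y)-S_{ab}(y-x)\bigr)\Bigr),
\label{eq:T}\\
C_{ij|kl}&=\form{a_i}{a_j}T_{a_ka_l}(x_{ij},x_{kl})
+\form{a_k}{a_l}T_{a_ia_j}(x_{kl},x_{ij}).\notag
\end{align}
These are power series, since $S_{ab}(y)-S_{ab}(y-x)$ is divisible by $x$.

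\begin{proposition}\label{prop:four}
In $A[[x_1,x_2,x_3,x_4]]$ we have
\begin{equation}\label{eq:four}
F=S_{a_1a_2}(x_{12})\,S_{a_3a_4}(x_{34})+C_{13|24}+C_{14|23}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u=a_1^-(x_1)a_2^-(x_2)\unit$ and $v=a_3^-(x_3)a_4^-(x_4)\unit$. Apply
\eqref{eq:Yt} to $v$ and move the annihilation operators to the right by
\eqref{eq:contr}. With Lemma~\ref{lem:two}\,(i) this gives
\begin{align*}
\bigl[\,Y[u,t]v\,\bigr]={}&F(t+x_1,t+x_2,x_3,x_4)
+\sum\form{a_i}{a_j}\,p(t+x_{ij})\,S_{a_ka_l}(t+x_{kl})\\
&+\form{a_1}{a_3}\form{a_2}{a_4}\,p(t+x_{13})\,p(t+x_{24})\\
&+\form{a_1}{a_4}\form{a_2}{a_3}\,p(t+x_{14})\,p(t+x_{23}),
\end{align*}
where the sum is over the four choices with $\{i,k\}=\{1,2\}$ and
$\{j,l\}=\{3,4\}$.

Now apply $\pi$. The left side becomes
$S_{a_1a_2}(x_{12})S_{a_3a_4}(x_{34})$ by \eqref{eq:zhu}. The term $F$ is
unchanged and the last two terms vanish. For the sum, carry out the
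differentiation in \eqref{eq:T} and shift both variables by $t$:
\[
p(t+x)S_{ab}(t+y)=-T_{ab}(t+x,t+y)+p(t+x)S_{ab}(y-x)+g(t+x)S_{ab}'(y-x).
\]
The first term on the right is a power series in $t$, and $\pi$ annihilates
the other two. Setting $t=0$ after applying $\pi$, we obtain
\eqref{eq:four}.
\end{proof}

\section{A finite dimensional ideal of $A(\calh^+)$}

Let $\calj\subset A$ be the linear span of the coefficients of the series
\[
f_{ab}(x)=S_{ab}'(x)\qquad(a,b\in\frakh).
\]
In this section the symmetry of $F$ is used twice: to show that $\calj$ is
an ideal, and to bound its dimension.

\subsection{The ideal $\calj$ and its quotient}

\begin{proposition}\label{prop:ideal}
The space $\calj$ is a two-sided ideal. The algebra $A/\calj$ is generated
by the elements $\Lambda_{ab}=S_{ab}(0)+\calj$. They are bilinear and
symmetric in $a,b$, and $\Lambda_{ab}\Lambda_{cd}$ is symmetric in
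$a,b,c,d$.
\end{proposition}

\begin{proof}
Write $\equiv$ for coefficientwise congruence modulo the subspace $\calj$.
By \eqref{eq:T} we have $T_{ab}\equiv0$, so
$F\equiv S_{a_1a_2}(x_{12})S_{a_3a_4}(x_{34})$ and
$(\partial_1+\partial_2)F\equiv0$. By symmetry
$(\partial_i+\partial_j)F\equiv0$ whenever $i\ne j$. For distinct $i,j,k$,
\[
2\partial_i=(\partial_i+\partial_j)+(\partial_i+\partial_k)
-(\partial_j+\partial_k).
\]
Hence $F$ is congruent to its constant term, that is,
\[
S_{ab}(x)S_{cd}(y)\equiv[a(-1)b(-1)c(-1)d(-1)\unit].
\]
Differentiation gives $f_{ab}(x)S_{cd}(y)\equiv0$ and
$S_{ab}(x)f_{cd}(y)\equiv0$. By Lemma~\ref{lem:two}\,(ii), $\calj$ is
therefore an ideal and the $\Lambda_{ab}$ generate the quotient. The
symmetry of $\Lambda_{ab}$ is clear, and that of $\Lambda_{ab}\Lambda_{cd}$
follows on putting $x=y=0$.
\end{proof}

\subsection{A differential equation}

Fix $h\in\frakh$ with $\form hh=1$.

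\begin{lemma}\label{lem:ode}
For all $a,b\in\frakh$,
\begin{equation}\label{eq:ode}
4f_{ab}^{(4)}-5f_{ab}''+f_{ab}
=30\form ab\,\bigl(p'f_{hh}+2pf_{hh}'\bigr)'.
\end{equation}
\end{lemma}

\begin{proof}
Exchanging the indices $2$ and $3$ in \eqref{eq:four} gives
\[
F=S_{a_1a_3}(x_{13})\,S_{a_2a_4}(x_{24})+C_{12|34}+C_{14|32}.
\]
The operator $\Box=(\partial_1+\partial_2)(\partial_1+\partial_3)$
annihilates every series in $x_{12},x_{34}$ and every series in
$x_{13},x_{24}$. Applied to the two expressions for $F$, it leaves only
\[
\Box\,(C_{14|23}-C_{14|32})=0 .
\]
The remaining terms are series in $x=x_{14}$ and $y=x_{23}$, on which
$\Box=\partial_x^2-\partial_y^2$.

Take $(a_1,a_2,a_3,a_4)=(h,a,b,h)$ and put
$D_{ab}=S_{ab}(y+x)-S_{ab}(y-x)$. From $S_{ba}(-y)=S_{ab}(y)$ and
$g(-y)=-1-g(y)$ we get
\begin{align*}
T_{ab}(x,y)-T_{ba}(x,-y)&=\partial_x\bigl(g(x)D_{ab}\bigr),\\
T_{hh}(y,x)-T_{hh}(-y,x)&=\partial_y\bigl(g(y)D_{hh}\bigr)+f_{hh}(x+y).
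\end{align*}
Since $\Box$ annihilates $f_{hh}(x+y)$, we conclude that
\begin{equation}\label{eq:wave}
\Box\,\partial_x\bigl(g(x)D_{ab}\bigr)
+\form ab\,\partial_y\Box\bigl(g(y)D_{hh}\bigr)=0 .
\end{equation}

We take the coefficient of $x^1$. With $f=f_{ab}(y)$,
\[
g(x)=\frac1x-\frac12+\frac x{12}-\frac{x^3}{720}+\cdots,\qquad
D_{ab}=2xf+\frac{x^3}3f''+\frac{x^5}{60}f^{(4)}+\cdots .
\]
The coefficients of $x^2$ and $x^4$ in $g(x)D_{ab}$ are
\[
d_2=\frac{f''}3+\frac f6,\qquad
d_4=\frac{f^{(4)}}{60}+\frac{f''}{36}-\frac f{360}.
\]
So the first term of \eqref{eq:wave} contributes
$24d_4-2d_2''=-\frac1{15}(4f^{(4)}-5f''+f)$. Next, $\Box D_{hh}=0$ implies
$\Box(g(y)D_{hh})=p'(y)D_{hh}+2p(y)\partial_yD_{hh}$. So the second term
contributes $2\form ab(p'f_{hh}+2pf_{hh}')'$. This proves \eqref{eq:ode}.
\end{proof}

\begin{proposition}\label{prop:dim}
$\dim\calj\le2\ell^2+1$.
\end{proposition}

\begin{proof}
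Extend $h$ to an orthonormal basis $h=h_1,\dots,h_\ell$ and write $f_{ij}$
for $f_{h_ih_j}$. The space $\calj$ is spanned by the coefficients of
$f_{11}$ and of the $\ell^2-1$ series
\[
f_{ij}\pm f_{ji}\quad(i<j),\qquad f_{ii}-f_{11}\quad(i>1).
\]
By \eqref{eq:ode}, each of the latter satisfies $4f^{(4)}-5f''+f=0$, so its
coefficients lie in the span of the first four. Each is also even or odd,
because $f_{ij}(-y)=-f_{ji}(y)$. Its coefficients therefore span a space of
dimension at most $2$.

Now write $f_{11}(y)=\sum_{k\ge0}\alpha_ky^k$ and compare the coefficients
of $y^{k-4}$ in \eqref{eq:ode} for $a=b=h$. As $p(y)-y^{-2}$ is a power
series, we find that
\begin{multline*}
\bigl(4k(k-1)(k-2)(k-3)-60(k-1)(k-3)\bigr)\alpha_k\\
=4(k-1)(k-3)(k-5)(k+3)\,\alpha_k
\end{multline*}
is a linear combination of the $\alpha_j$ with $j<k$. Hence every
$\alpha_k$ lies in the span of $\alpha_1,\alpha_3,\alpha_5$. Altogether
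$\dim\calj\le2(\ell^2-1)+3$.
\end{proof}

\section{Classification of irreducible modules}

It remains to evaluate the two-point function on the known modules. This
shows that the upper bounds of Section 4, on $\calj$ and on $A/\calj$, are
both attained.

\subsection{The structure of $A(\calh^+)$}

By \eqref{eq:Y},
\[
o(a(-m)b(-1)\unit)=\sum_r\binom{r-1}{m-1}\NO{a(-r)b(r)}
+2\varepsilon\, m\,c_{m1}\form ab .
\]
Multiply by $e^x(e^x-1)^{m-1}$ and sum over $m\geq1$. The binomial theorem
shows that $S_{ab}(x)$ acts on a top level as
\[
\sum_re^{rx}\NO{a(-r)b(r)}+\varepsilon\form ab\,\phi(x),
\]
where, by \eqref{eq:c},
\[
\phi(x)=2\frac d{dx}\sum_{m\ge0}c_{m1}(e^x-1)^m
=-\frac d{dx}\,\frac1{e^{x/2}+1}=\frac1{8\cosh^2(x/4)} .
\]
The top levels of $M(1,\lambda)$ and $\calh(\theta)^+$ are $\C\unit$. We
identify those of $\calh^-$ and $\calh(\theta)^-$ with $\frakh$ by
$c\mapsto c(-1)\unit$ and $c\mapsto c(-\frac12)\unit$. Define
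$E_{ab}\in\End\frakh$ by $E_{ab}c=\form bc\,a$. Then we have Table 1, whose
first row for $\lambda=0$ describes the top level of $\calh^+$.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|}
\hline
module & action of $S_{ab}(x)$ on the top level\\
\hline
$M(1,\lambda)$ & $\form a\lambda\form b\lambda$\\
\hline
$\calh^-$ & $e^xE_{ab}+e^{-x}E_{ba}$\\
\hline
$\calh(\theta)^+$ & $\form ab\phi(x)$\\
\hline
$\calh(\theta)^-$ &
$\frac12e^{x/2}E_{ab}+\frac12e^{-x/2}E_{ba}+\form ab\phi(x)$\\
\hline
\end{tabular}

\medskip
Table 1
\end{center}

Let $\C[\frakh]^+$ be the ring of even polynomial functions on $\frakh$.
Through the bilinear form it is the even part of the symmetric algebra of
$\frakh$. By Lemma~\ref{lem:two}\,(ii) and the first row of the table, the
scalar by which an element of $A$ acts on the top level of $M(1,\lambda)$
is an even polynomial in $\lambda$. This action and the three others define
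algebra homomorphisms
\[
\sigma:A\longrightarrow\C[\frakh]^+,\qquad
\rho:A\longrightarrow B=\End\frakh\times\C\times\End\frakh .
\]

\begin{theorem}\label{thm:A}
The map $(\sigma,\rho)$ is an isomorphism of algebras
\[
A(\calh^+)\cong\C[\frakh]^+\times\End\frakh\times\C\times\End\frakh .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ideal}, the product
$\Lambda_{a_1a_2}\cdots\Lambda_{a_{2k-1}a_{2k}}$ is multilinear and
invariant under adjacent transpositions of the $a_i$, hence symmetric.
Sending $a_1\cdots a_{2k}$ to this product defines a surjective
homomorphism $\C[\frakh]^+\to A/\calj$. By Table 1, $\sigma$ vanishes on
$\calj$ and induces a left inverse of this homomorphism. So $\sigma$ is
surjective with kernel $\calj$.

It now suffices to prove that $\rho$ maps $\calj$ bijectively onto $B$.
Table 1 gives
\begin{align*}
\rho(f_{ab}(x))={}&e^x(E_{ab},0,0)-e^{-x}(E_{ba},0,0)
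+\form ab\phi'(x)\,(0,1,1)\\
&+\tfrac14e^{x/2}(0,0,E_{ab})-\tfrac14e^{-x/2}(0,0,E_{ba}).
\end{align*}
The five series $e^{\pm x}$, $e^{\pm x/2}$, $\phi'(x)$ are linearly
independent, since the exponentials are independent entire functions and
$\phi'$ has a pole at $2\pi i$. Therefore $\rho(\calj)$ contains
$(E_{ab},0,0)$ and $(0,0,E_{ab})$ for all $a,b$, and also $(0,1,1)$. These
elements span $B$. As $\dim B=2\ell^2+1$, Proposition~\ref{prop:dim} shows
that the surjection $\calj\to B$ is a bijection.
\end{proof}

\subsection{The classification}

\begin{theorem}[Dong--Nagatomo]
For every $\ell\ge1$, each irreducible admissible $\calh^+$-module is
isomorphic to one of
\[
\calh^+,\quad\calh^-,\quad
M(1,\lambda)\cong M(1,-\lambda)\ \ (0\ne\lambda\in\frakh),\quad
\calh(\theta)^+,\quad\calh(\theta)^- ,
\]
and hence is ordinary. All these modules are irreducible, and there are no
isomorphisms among them other than the one shown.
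\end{theorem}

\begin{proof}
A simple module over a finite product of algebras is a simple module over
exactly one factor. In Theorem~\ref{thm:A}, each of the last three factors
has a unique simple module. These are the top levels of $\calh^-$,
$\calh(\theta)^+$ and $\calh(\theta)^-$. The first factor is the coordinate
ring of the affine variety $\frakh/\{\pm1\}$. By the Nullstellensatz its
simple modules are the evaluations at $\lambda\in\frakh$, one for each pair
$\{\lambda,-\lambda\}$. Evaluation at $\lambda$ is the top level of
$M(1,\lambda)$ if $\lambda\ne0$, and of $\calh^+$ if $\lambda=0$.
Proposition~\ref{prop:irr} and Theorem~\ref{thm:zhu}\,(iii) complete the
proof.
\end{proof}

\end{document}
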